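# Ramified domains of holomorphy over $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Cartan–Thullen theorem fails for ramified Riemann domains in dimension two. We construct two smooth, bounded, two-sheeted domains over $\mathbb C^2$. Each is the domain of existence of a bounded holomorphic function, is not holomorphically convex, and has no Stein envelope. The first is pseudoconvex over all points but one, and the second over all points. In dimensions at least three, the failure of the theorem goes back to [Gra-Rem 1956].

## 1. Introduction. Main result

A *Riemann domain* over $\mathbb C^n$ is a pair $(X,p)$, where $X$ is a connected normal complex space of dimension $n$ and $p:X\to\mathbb C^n$ is a holomorphic map with discrete fibers. Thus ramification is allowed. The domain is *unramified* if $p$ is locally biholomorphic.

We call $(X,p)$ the *domain of existence* of $f\in\mathcal O(X)$ if the following holds: whenever $(Y,q)$ is a Riemann domain over $\mathbb C^n$ and $\varphi:X\to Y$ is a holomorphic map such that
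$$
q\circ\varphi=p,\qquad f=\widetilde f\circ\varphi\quad\text{for some }\widetilde f\in\mathcal O(Y),\tag{*}
$$
the map $\varphi$ is biholomorphic. A *domain of holomorphy* is the domain of existence of some function.

The domain is *pseudoconvex over* $a\in\mathbb C^n$ if $a$ has an open neighborhood $V$ such that $p^{-1}(V)$ is Stein (possibly empty or disconnected). It is *pseudoconvex* if this holds for all $a$.

A *Stein envelope* of $X$ is a holomorphic map $\alpha:X\to S$ into a reduced Stein space such that $\alpha^*:\mathcal O(S)\to\mathcal O(X)$ is bijective. We write $H^\infty(X)$ for the Banach algebra of bounded holomorphic functions on $X$.

**Theorem 1.** *There are Riemann domains $(X_0,p_0)$ and $(X_1,p_1)$ over $\mathbb C^2$ such that, for $\nu=0,1$:*

(a) *$X_\nu$ is a manifold, $p_\nu$ is bounded, and every fiber of $p_\nu$ has at most two points;*

(b) *$(X_\nu,p_\nu)$ is the domain of existence of a function from $H^\infty(X_\nu)$;*

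(c) *$X_\nu$ is not holomorphically convex and has no Stein envelope.*

*Moreover:*

(d) *$(X_0,p_0)$ is pseudoconvex over $a\in\mathbb C^2$ if and only if $a\ne0$, while $(X_1,p_1)$ is pseudoconvex.*

**Remark.** Consider three properties of a Riemann domain:

- (H) it is a domain of holomorphy;
- (P) it is pseudoconvex;
- (C) it is holomorphically convex.

For unramified domains they are equivalent ([Car-Thu 1932], [Oka 1953]), and a Stein envelope always exists. The theory of extension with singularities is built on these facts; see, for example, the role of envelopes and of the Dloussky–Grauert–Remmert theorem in the cross theorem of [Jar-Pfl 2001]. If the functions are also allowed to branch, one needs ramified domains, and the question is which implications survive.

For $n\ge3$, Grauert and Remmert [Gra-Rem 1956] showed that (H) does not imply (C). Grauert [Gra 1963] found a three-dimensional domain with no Stein envelope. The threefold of [Coe-Loe 1985] is a pseudoconvex, holomorphically separable ramified domain which is not Stein (cf. [Col-Die 2007]).

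Dimension two is different. The examples of [Gra-Rem 1956] and [Gra 1963] are complements of hypersurfaces in singular Stein spaces, whereas the complement of a curve in a normal Stein surface is always Stein [Sim 1963]. Fornæss [For 1978] constructed a two-sheeted domain over $\mathbb C^2$ which satisfies (P) but not (C). However, all its holomorphic functions factor through the projection ([Kus-Ohs 2026], Theorem 1.5), so it does not satisfy (H). Positive results under extra assumptions are given in [Nog 2015]. We know of no earlier two-dimensional domain of holomorphy which is not holomorphically convex.

Theorem 1 completes the picture for $n=2$: (H) does not imply (P), and (H) and (P) together do not imply (C). Both the dimension and the number of sheets are the smallest possible. The theorem does not address the narrower question in which the domain is assumed to be an open subset of a normal Stein surface (cf. [Col 2009], § 4).

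Three ideas are borrowed. Completing a domain with infinitely many cusps by adding discs is the idea of [For 1978]. Graphs with unbounded order of contact appear as an obstruction to extension in [Iva 2012]. The charts below are glued as in the construction of Danielewski surfaces. The new points are a weight which leaves enough bounded holomorphic functions, and the use of these functions to build a two-sheeted projection.

## 2. Auxiliary results

A holomorphic function of one variable is *$m$-valent* on a set $E$ if it takes each value at most $m$ times on $E$, counted with multiplicity. For $A\subset\mathbb C^2$ put $A_z:=\{w:(z,w)\in A\}$.

**Lemma 2.** *Let $A\subset\mathbb C^2$ be compact, and let holomorphic functions $h_n$ converge to $h$ uniformly near $A$. Suppose that $h(z,\cdot)$ is $m$-valent on $A_z$ for all $z$. Then $h_n$ has the same property for large $n$. The analogous statement holds for a compact subset of $\mathbb C$.*

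*Proof.* Otherwise, along a subsequence, $h_n(z_n,\cdot)-c_n$ has $m+1$ zeros in $A_{z_n}$. We may assume that $z_n\to z_0$, $c_n\to c$, and that these zeros converge. Their limits lie in $A_{z_0}$. By the Hurwitz theorem, $h(z_0,\cdot)-c$ has at least $m+1$ zeros there, a contradiction. $\square$

From now on fix $\nu\in\{0,1\}$ and put
$$
\Delta:=\{z\in\mathbb C:|z|<1/4\},\qquad \Delta_*:=\Delta\setminus\{0\},\qquad N_k:=k+2+\nu2^k,\quad k\ge1 .
$$
Let $M_k$ be a copy of $\Delta\times\mathbb C$ with coordinates $(z,t_k)$. Glue all the $M_k$ along $\Delta_*\times\mathbb C$, with coordinates $(z,w)$, by the formulas
$$
w=z^k+z^{N_k}t_k .
$$
Denote the resulting space by $M$. It is the disjoint union of $\Delta_*\times\mathbb C$ and the lines $L_k:=\{z=0\}\subset M_k$. Define
$$
G_k:=\{|z^{N_k-k}t_k|<1/2\}\subset M_k,\qquad C_k:=\{t_k=0\}\subset M_k,
$$
$$
D_k:=\{(z,w): z\ne0,\ |w|\le2|z|^k\}.
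$$
The set $G_k$ is a Stein neighborhood of $L_k$. Over $\Delta_*$ it is given by $|w-z^k|<|z|^k/2$, so the sets $G_k$ are pairwise disjoint. Hence $M$ is a Hausdorff complex manifold, and $z,w\in\mathcal O(M)$.

On $\Delta_*\times\mathbb C$ consider the plurisubharmonic function
$$
u(z,w):=\sum_{j=1}^\infty2^{-j}\log|w-z^j|-(2+\nu)\log|z|-\log8 .
$$
Note that
$$
u(z,0)=-\nu\log|z|-\log 8,\qquad \sum_{j=1}^\infty2^{-j}\min\{j,k\}=2-2^{1-k}.\tag{1}
$$

**Lemma 3.** *The function $u$ extends plurisubharmonically to $M$. Put*
$$
W:=\{u<0\},\qquad W_*:=W\setminus\{z=0\},\qquad R_k:=32^{2^k},\qquad \rho_k:=16^{-2^k}.
$$
*Then:*

(a) *$C_k\subset W$, $|t_k|<R_k$ on $W\cap G_k$, and $|w|<1$ on $W$;*

(b) *$W_*\cap\{|z|<\rho_k\}\subset G_1\cup\dots\cup G_k\cup D_{k+1}$;*

(c) *if $\nu=1$, then $W\cap\{|z|<1/16\}\subset\bigcup_jG_j$.*

*Proof.* For $j\ne k$, the function $e_j:=(w-z^j)/z^{\min\{j,k\}}$ is holomorphic on $G_k$ and satisfies $1/4\le|e_j|\le2$. By (1) and the choice of $N_k$,
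$$
2^{-k}N_k+\sum_{j\ne k}2^{-j}\min\{j,k\}=2+\nu .
$$
Hence the multiples of $\log|z|$ cancel, and on $G_k\setminus L_k$ we get
$$
u=2^{-k}\log|t_k|+\sum_{j\ne k}2^{-j}\log|e_j|-\log8 .
$$
This gives the extension and the first two assertions of (a). If $|w|\ge1$, then $|w-z^j|>1/2$ for all $j$, so $u>-\log2+\log16-\log8=0$.

Suppose that a point with $z\ne0$ lies outside $G_1\cup\dots\cup G_k\cup D_{k+1}$. Then $|w-z^j|\ge\frac12|z|^{\min\{j,k+1\}}$ for all $j$. By (1), $u\ge-2^{-k}\log|z|-\log16$, which proves (b).

Outside $\bigcup_jG_j$ we have $|w-z^j|\ge|z|^j/2$ for all $j$. Thus $u\ge-\nu\log|z|-\log16$, which proves (c). $\square$

**Lemma 4.** (a) *There are $f_k\in\mathbb C[z,1/z,w]$ and positive integers $m_k$ such that the functions $u_k:=\frac1{m_k}\log|f_k|$ satisfy $u_k\le2^{-k}$ on $W_*$ and converge to $u$ pointwise on $\{zw\ne0\}$. In particular, $f_k$ extends to an element of $H^\infty(W)$.*

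(b) *For every $k$ there is $a_k\in\mathbb C[z,1/z,w]$, divisible by $w^2$, with the following property. If $P$ is a polynomial of degree at most $2$, then $g:=a_kP(t_k)$ is holomorphic on $M$ and bounded on $W$, and*
$$
g=P(t_k)\ \text{ on }L_k,\qquad g=0\ \text{ on }L_j\quad(j\ne k).\tag{2}
$$
*Moreover, there is a polynomial $Q$ such that*
$$
g=zw\,Q(z,w/z^{k+1}).\tag{3}
$$

*Proof.* (a) Put $m_k:=2^k(k+1)$ and
$$
u_k:=\sum_{j=1}^k2^{-j}\log|w-z^j|+\frac3{k+1}\log|w|-(2+\nu)\log|z|-\log8 .
$$
Then $u_k$ has the required form, and $u_k\to u$ where $zw\ne0$. Take $(z,w)\in W_*$.

If $|w|\ge2|z|^{k+1}$, then $|w-z^j|\ge|w|/2$ for $j>k$. Since $|w|<1$ and $3/(k+1)\ge2^{-k}$, we obtain $u_k\le u+2^{-k}\log2<2^{-k}$.

If $|w|\le2|z|^{k+1}$, then $|w-z^j|<1$ for all $j$. Therefore
$$
u_k\le\tfrac32\log2+(1-\nu)\log|z|-\log8<0 .
$$
The last assertion of (a) follows from the Riemann extension theorem.

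(b) Put $m:=2N_k+k+2$ and
$$
a_k:=(w/z^k)^m\prod_{j=1}^{k-1}(1-w/z^j)^{n_j}.
$$
On $M_j$ the factor $1-w/z^j$ equals $-z^{N_j-j}t_j$. For $l>j$ it is holomorphic on $M_l$ and equals $1$ on $L_l$. Hence we can choose $n_{k-1},\dots,n_1$, in this order, so large that $a_k$, $a_kt_k$, $a_kt_k^2$ are holomorphic on $M_j$ and vanish on $L_j$ for all $j<k$. On $M_k$ the function $a_k$ is holomorphic, and it equals $1$ on $L_k$.

Let $s:=w/z^{k+1}$. Then $(w/z^k)^m=zw\cdot z^{2N_k}s^{m-1}$, while $z^{2N_k}P(t_k)$ and the remaining factors are polynomials in $z$ and $s$. This gives (3). Since $s$ is holomorphic on $M_j$ for $j>k$, it follows that $g\in\mathcal O(M)$ and that (2) holds.

Finally, $g$ is bounded on $W\cap\{|z|\ge\rho_k\}$ because $|w|<1$. It is bounded on $W\cap D_{k+1}$ by (3), and on each compact set $\{|z|\le\rho_k,\ |t_j|\le R_j\}\subset M_j$. By Lemma 3 it is bounded on $W$. $\square$

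The next lemma shows that the components of $W$ cannot be enlarged without losing a bounded holomorphic function.

**Lemma 5.** *Let $X$ be a connected component of $W$, let $Y$ be a connected normal complex surface, and let $V\subset Y$ be a non-empty open set. Let $\psi:V\to X$ be an open holomorphic map. Assume that $g\circ\psi$ extends to a function $\widehat g\in\mathcal O(Y)$ for every $g\in H^\infty(X)$. Then $\psi$ extends to a holomorphic map $Y\to X$.*

*Proof.* By the identity principle, $g\mapsto\widehat g$ is a homomorphism of algebras. If $|\lambda|>\sup_X|g|$, then $g-\lambda$ is invertible in $H^\infty(X)$. Hence $|\widehat g|\le\sup_X|g|$. Since $\psi$ is open, $\widehat z$ and $\widehat w$ are non-constant. In particular, $|\widehat z|<1/4$.

The set $Y_0:=Y\setminus\{\widehat z\,\widehat w=0\}$ is connected and dense. Put
$$
\Psi:=(\widehat z,\widehat w):Y_0\to\Delta_*\times\mathbb C .
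$$
Then $\Psi=\psi$ on $V\cap Y_0$, so $f_k\circ\Psi=\widehat f_k$ on $Y_0$. Consequently $u_k\circ\Psi\le2^{-k}$, and thus $u\circ\Psi\le0$. The inequality is strict on $V\cap Y_0$, hence everywhere by the maximum principle. Therefore $\Psi(Y_0)\subset X$, and $g\circ\Psi=\widehat g$ on $Y_0$ for all $g\in H^\infty(X)$.

It remains to extend $\Psi$ near a point $y\in Y\setminus Y_0$. Choose a holomorphic disc $c$ in $Y$ with $c(0)=y$ and $c(\tau)\in Y_0$ for $\tau\ne0$.

Suppose that $\widehat z(y)\ne0$. The subharmonic function $u(\widehat z\circ c,\widehat w\circ c)$ is negative for $\tau\ne0$, hence also at $0$. So $(\widehat z,\widehat w)$ maps a neighborhood of $y$ into $X$.

Suppose that $\widehat z(y)=0$. Since $\widehat w\circ c$ has finite order at $0$, there is a $k$ such that $\Psi(c(\tau))\notin D_{k+1}$ for all small $\tau\ne0$. By Lemma 3(b) and connectedness, these points lie in a single $G_j$, where $|t_j|<R_j$. Thus $\Psi\circ c$ extends holomorphically to $0$, with some value $x\in L_j$. As before $u(x)<0$, so $x\in X$.

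Put $b_j:=a_jt_j\in H^\infty(X)$. We have $\widehat a_j(y)=a_j(x)=1$ and $\widehat b_j(y)=t_j(x)$. Hence $(\widehat z,\widehat b_j/\widehat a_j)$ is a holomorphic map from a neighborhood of $y$ into the chart $M_j$. It sends $y$ to $x$ and extends $\Psi$. $\square$

## 3. Proof of the main theorem

Put $\Gamma_r:=\{|z|=r,\ w=0\}$. By (1), $\Gamma_{1/6}\subset W$. Let $X=X_\nu$ be the connected component of $W$ containing $\Gamma_{1/6}$.

The map $(z,w)$ collapses the lines $L_k$, so we perturb its second component. Define
$$
h_k(t):=(t+2R_k)^2,\qquad g_k:=a_kh_k(t_k),
$$
$$
T_k:=\{(z,w):z\ne0,\ |w-z^k|\le R_k|z|^{N_k}\}.
$$
The polynomial $h_k$ is $1$-valent and has no zeros on $\{|t|\le R_k\}$. We shall choose numbers $\varepsilon_k>0$ and put
$$
F_k:=w+\varepsilon_1g_1+\dots+\varepsilon_kg_k,\qquad V_k:=\varepsilon_kh_k(\{|t|\le R_k\}).
$$
Each $V_k$ is a compact subset of $\mathbb C\setminus\{0\}$.

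**Step 1.** Suppose that $\varepsilon_1,\dots,\varepsilon_{k-1}$ have been chosen so that $V_1,\dots,V_{k-1}$ are pairwise disjoint. We claim that there is $r>0$ such that, for $0<|z|<r$ and $0<\varepsilon<r$, the function $(F_{k-1}+\varepsilon g_k)(z,\cdot)$ is $2$-valent on $(T_1\cup\dots\cup T_k\cup D_{k+1})_z$.

Suppose that this fails along a sequence $(z,\varepsilon)\to(0,0)$, and denote the function by $H$. Passing to a subsequence, we may assume that $\varepsilon/z^{N_k}$ has a limit $\mu\in\mathbb C\cup\{\infty\}$. All limits below are locally uniform in the fiber coordinate, so Lemma 2 applies. The conclusions hold for all sufficiently late terms of the sequence.

For $j<k$, (2) gives $H\to\varepsilon_jh_j(t_j)$ in the coordinate $t_j$. Hence $H$ is $1$-valent on $(T_j)_z$, with values close to $V_j$. On $(T_k\cup D_{k+1})_z$ the values of $H$ tend to $0$. It therefore suffices to prove that $H$ is $2$-valent on $(T_k\cup D_{k+1})_z$.

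Write $w=z^{k+1}s$. By (3), $H/z^{k+1}\to s$. Thus
$$
H\text{ is $1$-valent on }(D_{k+1})_z,\qquad |H|\le3|z|^{k+1}\text{ there}.\tag{4}
$$

Again by (3), $F_{k-1}(z,z^ks)=z^k\Phi(z,s)$, where $\Phi$ is a polynomial with $\Phi(0,s)=s$. Substituting $s=1+z^{N_k-k}t_k$, we obtain
$$
H=z^k\Phi(z,1)+z^{N_k}\big(t_k+o(1)\big)+\varepsilon\big(h_k(t_k)+o(1)\big).
$$

- If $\mu=\infty$, then $(H-z^k\Phi(z,1))/\varepsilon\to h_k(t_k)$. So $H$ is $1$-valent on $(T_k)_z$. By (4), it is $2$-valent on the union.

- If $\mu\in\mathbb C$, then $(H-z^k\Phi(z,1))/z^{N_k}\to t_k+\mu h_k(t_k)$, a non-constant polynomial of degree at most $2$. So $H$ is $2$-valent on $(T_k)_z$. In this case $H=z^k(1+o(1))$ on $(T_k)_z$. By (4), the images of $(T_k)_z$ and $(D_{k+1})_z$ are disjoint, and $H$ is again $2$-valent on the union.

Both cases contradict the choice of the sequence.

**Step 2.** We construct the projection and prove (a). Start with $F_0:=w$ and $A_0:=\{0<|z|\le1/4,\ |w|\le1\}$. We choose inductively numbers $\varepsilon_k>0$ and relatively closed sets $A_k\subset A_0$ containing $W_*$ such that:

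- $F_k(z,\cdot)$ is $2$-valent on $(A_k)_z$ for every $z$;
- $V_1,\dots,V_k$ are pairwise disjoint;
- $|\varepsilon_kg_k|\le2^{-k}$ on $W\cup\{2^{-k}\le|z|\le1/4,\ |w|\le k\}$.

Given $F_{k-1}$ and $A_{k-1}$, take $r<\rho_k$ as in Step 1 and put
$$
A_k:=A_{k-1}\cap\big(\{|z|\ge r\}\cup T_1\cup\dots\cup T_k\cup D_{k+1}\big).
$$
By Lemma 3, $W_*\subset A_k$. For small $\varepsilon_k$, the first condition follows from Step 1 when $|z|<r$. When $|z|\ge r$, it follows from Lemma 2 applied to the compact set $A_{k-1}\cap\{|z|\ge r\}$. The other two conditions also hold for small $\varepsilon_k$.

The functions $F_k$ converge to a function $F$, uniformly on $W$ and locally uniformly on $\Delta_*\times\mathbb C$. We have $F\in H^\infty(W)$ and
$$
|F-F_k|\le2^{-k}\quad\text{on }W.\tag{5}
$$
Each $g_k$ is divisible by $w^2$, so $F(z,0)=0$ and $\frac{\partial F}{\partial w}(z,0)=1$ for $z\in\Delta_*$. In particular, the entire function $F(z,\cdot)$ is non-constant. By the Hurwitz theorem it is $2$-valent on the open set $(W_*)_z$.

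On $W\cap L_k$ we have $F=\varepsilon_kh_k(t_k)$, by (2). Since the sets $V_k$ are disjoint, $F$ is injective on $W\cap\{z=0\}$. Therefore
$$
p=p_\nu:=(z,F):X\to\mathbb C^2
$$
is bounded and its fibers have at most two points.

**Step 3.** We prove (b). Let $X'$ be the open dense subset of $X$ on which $p$ is locally biholomorphic. Let $E$ be the set of points $x\in X'$ with $p(x)\in(\mathbb Q+i\mathbb Q)^2$. It is countable and dense.

For $x\in X'$, let $\sigma_x$ be the germ of the local inverse of $p$ with $\sigma_x(p(x))=x$. Let $d(x)$ be the supremum of the radii $r$ such that $\sigma_x$ extends to a holomorphic map from the ball $B(p(x),r)$ to $X$. Any such extension is a section of $p$, so it takes values in $X'$.

Fix $x\in E$, a rational number $r>d(x)$, and $n\in\mathbb N$. Consider the set of $f\in H^\infty(X)$ for which $f\circ\sigma_x$ extends to a holomorphic function on $B(p(x),r)$ bounded by $n$. It is closed, by the Montel theorem. If it had an interior point, then $g\circ\sigma_x$ would extend to this ball for every $g\in H^\infty(X)$. Lemma 5 would then give $d(x)\ge r$. So this set is nowhere dense.

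If $x,x'\in E$ are distinct and $p(x)=p(x')$, then $z(x)\ne0$ by Step 2, and hence $w(x)\ne w(x')$. So $\{f:f(x)=f(x')\}$ is a proper closed subspace of $H^\infty(X)$.

By the Baire theorem there is $f\in H^\infty(X)$ such that:

- for $x\in E$, the germ $f\circ\sigma_x$ extends to no ball $B(p(x),r)$ with $r>d(x)$;
- $(p,f)$ is injective on $E$.

Let $(Y,q)$ and $\varphi$ satisfy $(*)$ for this $f$. Let $Y'$ be the set of regular points of $Y$ at which $q$ is locally biholomorphic. It is the complement of a proper analytic subset of the connected manifold $\operatorname{Reg}Y$, so it is connected.

For $x\in X'$, the map $\varphi\circ\sigma_x$ is a local section of $q$. Its image is two-dimensional and $Y$ is locally irreducible, so the image is open. Thus $\varphi:X'\to Y'$ is locally biholomorphic. If $\varphi(x)=\varphi(x')$ with $x,x'\in X'$, then $\varphi\circ\sigma_x=\varphi\circ\sigma_{x'}$, and so $f\circ\sigma_x=f\circ\sigma_{x'}$. The second property of $f$ gives $x=x'$.

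Next we show that $\varphi(X')=Y'$. Let $y\in Y'$ lie in the closure of $\varphi(X')$, and let $\tau:B(q(y),2r)\to Y'$ be a local inverse of $q$ through $y$. Choose $x\in E$ with $\varphi(x)\in\tau(B(q(y),r))$. Then $\widetilde f\circ\tau$ extends $f\circ\sigma_x$ to $B(p(x),r)$, so $d(x)\ge r$. On this ball $\varphi\circ\sigma_x=\tau$, whence $y=\varphi(\sigma_x(q(y)))\in\varphi(X')$. Thus $\varphi(X')$ is open and closed in $Y'$.

Put $\psi:=(\varphi|_{X'})^{-1}:Y'\to X$. For each $g\in H^\infty(X)$, the bounded function $g\circ\psi$ extends to the normal space $Y$. By Lemma 5, $\psi$ extends holomorphically to $Y$. By the identity principle, this extension is the inverse of $\varphi$.

**Step 4.** We show that $X$ is not holomorphically convex. Take any $r$ with $\Gamma_r\subset X$, for instance $r=1/6$. The circles
$$
C_k\cap\{|z|=r\}=\{|z|=r,\ w=z^k\}
$$
converge to $\Gamma_r$. Since $C_k$ is connected and contained in $W$, there is $k_0$ such that $C_k\subset X$ for $k\ge k_0$. The set
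$$
K:=\Gamma_r\cup\bigcup_{k\ge k_0}\big(C_k\cap\{|z|=r\}\big)
$$
is a compact subset of $X$. By the maximum principle, its holomorphically convex hull contains the centers $x_k$ of the discs $C_k$, $k\ge k_0$, where $\{x_k\}=C_k\cap L_k$. The chart $M_j$ contains no center other than $x_j$. Hence the sequence $(x_k)$ has no accumulation point in $X$, and the hull is not compact.

**Step 5.** Suppose that $\alpha:X\to S$ is a Stein envelope. For $g\in\mathcal O(X)$ put $\widetilde g:=(\alpha^*)^{-1}g$, and let $Z:=\{\widetilde z=0\}$. The points $\alpha(x_k)$, $k\ge k_0$, lie in $Z$. They also lie in the holomorphically convex hull of $\alpha(K)$, which is compact.

For $k\ne l$, (2) shows that $a_ka_l/z\in\mathcal O(X)$. Hence $\widetilde a_k\widetilde a_l=0$ on $Z$. On the other hand, $\widetilde a_k(\alpha(x_k))=\widetilde a_l(\alpha(x_l))=1$. So no irreducible component of $Z$ contains both $\alpha(x_k)$ and $\alpha(x_l)$. Infinitely many irreducible components of $Z$ therefore meet a compact set, which is impossible. This completes the proof of (c).

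**Step 6.** We prove (d). The manifolds $\Delta_*\times\mathbb C$ and $G:=\bigcup_jG_j$ are Stein, and $u$ is plurisubharmonic. Hence $X\setminus\{z=0\}$ and $X\cap G$ are Stein. If $V$ is a bidisc and $p^{-1}(V)$ is contained in one of these two sets, then $p^{-1}(V)$ is Stein. This proves pseudoconvexity over all points with non-zero first coordinate. For $\nu=1$, Lemma 3(c) proves it over all remaining points.

Let $\nu=0$, and consider a point $(0,b)$ with $b\ne0$. Choose $k$ with $2^{-k}<|b|/4$. By (3), there is $r<\rho_k$ such that $|F_k|\le|b|/4$ on $D_{k+1}\cap\{|z|<r\}$. Moreover, $F_k=0$ on $L_j$ for $j>k$. By (5) and Lemma 3(b),
$$
X\cap\{|z|<r,\ |F-b|<|b|/2\}\subset G_1\cup\dots\cup G_k .
$$
So $X_0$ is pseudoconvex over $(0,b)$.

Finally, let $\nu=0$ and let $V$ be any open neighborhood of the origin. Choose $r<1/4$ so that $V$ contains the closed bidisc of radius $r$ about the origin. By (1), $X_0$ contains $\Delta_*\times\{0\}$, so $\Gamma_r\subset X_0$. Since $F=0$ on $\Gamma_r$, we have $|F|\le r$ on $C_k\cap\{|z|=r\}$ for large $k$. By the maximum principle, the discs $C_k\cap\{|z|\le r\}$ then lie in $p^{-1}(V)$. The argument of Step 4 shows that $p^{-1}(V)$ is not holomorphically convex. Thus $X_0$ is not pseudoconvex over the origin. $\square$
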